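\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\def\ff{{\bf f}}
\def\fd{{\cal D}}
\def\fp{\mathfrak{D}}
\def\fz{\mathfrak{Z}}
\def\ot{\otimes}

\title{Syzygies of differentials of general quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subset R=k[x_1,\ldots,x_n]$ be generated by $m$ quadrics, where $k$ has characteristic zero. The quadrics are \emph{polarizable} if the syzygies of their differentials are generated by the differentials of their polynomial relations or, equivalently, if the $R$-linear extension of the Leibniz map is injective. We prove that one explicit linear map is surjective exactly when the quadrics are polarizable and their products span $R_4$. We then locate the threshold for general quadrics. They are polarizable when $m\geq (n+26)^2/3$ and, for fixed $\varepsilon>0$ and large $n$, they are not when $\varepsilon n^2\leq m<(n^2+3n-1)/3$. We also answer in the negative the three closing questions of Bermejo, Gimenez and Simis on normality, Cohen--Macaulayness and quadratic Gr\"obner bases.
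\end{abstract}

\noindent\emph{Keywords:} syzygies, K\"ahler differentials, polarizability, general quadrics.

\noindent\emph{MSC:} 13D02, 13N05, 13D40, 14M05.

\section*{Introduction}

Let $k$ be a field of characteristic zero and let $A=k[\ff]=k[f_1,\ldots,f_m]$ be a subalgebra of $R=k[x_1,\ldots,x_n]$ generated by forms. Write $\fd(\ff)=\sum_j R\,df_j$, and let $\fz\subset R^m$ be the module of syzygies of the $df_j$. Differentiating a polynomial relation among the $f_j$ produces such a syzygy. The syzygies so obtained generate a submodule $\fp\subset\fz$, and $\ff$ is called \emph{polarizable} when $\fp=\fz$. The problem of deciding this equality originates in \cite{jac}. It was solved for quadratic monomials in \cite{BGS1} and studied for arbitrary forms in \cite{BGS2}.

The main theorem of \cite{BGS2} (Theorem 2.1 there) identifies the kernel of the Leibniz map $\Omega_{A/k}\to\fd(\ff)$ with the torsion of $\Omega_{A/k}$. This controls only the syzygies whose coefficients lie in $A$. Polarizability depends instead on the extended map $\Omega_{A/k}\ot_AR\to\fd(\ff)$, and the test given for it in \cite[Corollary 1.4]{BGS2} requires the equations of $A$. The polarizable families found in these papers are quite special, the main ones being monomial or determinantal. Since five general ternary quadrics are not polarizable \cite[Example 5.2]{BGS2}, the property was expected to go with sparsity. Three questions about quadrics were left open \cite[Questions 6.5--6.7]{BGS2}:
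\begin{enumerate}
\item[(i)] Does polarizability force $A$ to be normal?
\item[(ii)] Does it force $A$ to be Cohen--Macaulay?
\item[(iii)] Does it follow from the existence of a quadratic Gr\"obner basis for the defining ideal of $A$?
\end{enumerate}
For monomials, (i) and (ii) have affirmative answers \cite{BGS1}.

In this paper we give a criterion for the injectivity of the extended Leibniz map, and use it to show that polarizability is the generic behavior from $m=n^2/3+O(n)$ on. The constant $1/3$ is sharp. In particular, for each fixed $\gamma\in(0,1/2]$ other than $1/3$ and all large $n$,
\begin{quote}
\emph{$\lfloor\gamma n^2\rfloor$ general quadrics are polarizable if and only if $\gamma>1/3$.}
\end{quote}
All three questions turn out to have negative answers. We fall short of a complete classification of general quadrics: a window of $O(n)$ values of $m$ at the threshold is left undecided, and so is the range $n<m<\varepsilon n^2$.

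The sections are organized as follows.

The first section fixes the notation and introduces a linear map $\mu_V$ attached to the span $V$ of the quadrics.

The second section contains the criterion (Theorem~\ref{criterion}): $\mu_V$ is surjective if and only if $\ff$ is polarizable and $R_4\subset A$. Checking it is a single rank computation, in which the equations of $A$ play no part.

In the third section we study multilinear analogues of the maps involved, by splitting one tensor factor at a time. Splittings of this kind have been used for secant varieties of Segre varieties \cite{AOP}, and related generic configurations of subspaces occur in the quantum Lov\'asz local lemma \cite{HLSZ}. One of our splitting schemes is modelled on Aldous's construction of a random tree \cite{Aldous}.

The fourth section proves the result on general quadrics (Theorem~\ref{general}). It requires estimates for the Hilbert function of $A$, a problem considered in \cite{BC}.

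The last section gives small explicit examples, which answer (i)--(iii), and states what remains open.

\section{Preliminaries}

Field extensions affect neither polarizability nor the ranks of the maps below, so we take $k$ algebraically closed. Throughout, $n\geq2$ and $\ff$ is a basis of a nonzero subspace $V\subset R_2$. The word \emph{general} refers to a dense open subset of the relevant Grassmannian.

Identify $k[T_1,\ldots,T_m]$ with the symmetric algebra of $V$, and let $P$ be the kernel of $T_j\mapsto f_j$. Put $A_e=V^e\subset R_{2e}$, so that $A_e=S^eV/P_e$. We identify $\sum_jR\,dT_j$ with $V\ot R$ and write $\Omega=\Omega_{R/k}$. These modules are graded by
\[
(V\ot R)_t=V\ot R_{t-2},\qquad \Omega_t=\textstyle\bigoplus_iR_{t-1}\,dx_i .
\]
For $F\in S^eV$ set
\[
\nabla F=\sum_j f_j\ot\frac{\partial F}{\partial T_j}(\ff)\in(V\ot R)_{2e}.
\]
Then $\fz$ is the kernel of the map $V\ot R\to\Omega$ given by $v\ot g\mapsto g\,dv$, and $\fp=R\,\nabla P$.

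The counterpart over $R$ of \cite[Theorem 2.1]{BGS2} is formal.

\begin{Lemma}
The kernel of the extended Leibniz map $\Omega_{A/k}\ot_AR\to\fd(\ff)$ is the $R$-torsion of $\Omega_{A/k}\ot_AR$, and it is isomorphic to $\fz/\fp$.
\end{Lemma}
\begin{proof}
The conormal sequence gives $\Omega_{A/k}\ot_AR=(V\ot R)/\fp$, so the kernel is $\fz/\fp$. This is a torsion module because $\fp$ and $\fz$ have the same rank \cite[Lemma 2.3]{BGS1}. On the other hand, $\fd(\ff)$ is torsionfree.
\end{proof}

The next lemma shows that the kernel always vanishes in degrees at most $4$.

\begin{Lemma}\label{low}
{\rm (a)} For $t\geq1$ the map $R_t\ot R_1\to\Omega_{t+1}$, $g\ot x\mapsto x\,dg$, is bijective.

{\rm (b)} One has $\fz_t=0$ for $t\leq3$, and $\fz_4=\nabla P_2$.
\end{Lemma}
\begin{proof}
(a) Suppose that $\sum x_i\,dg_i=0$. Contraction with the Euler vector field gives $\sum x_ig_i=0$. Differentiating, we get $\sum g_i\,dx_i=0$, so all the $g_i$ vanish. Source and target have the same dimension.

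(b) Let $z=\sum f_j\ot z_j\in\fz_t$ with $t\leq4$, and put $b(x,y)=\sum z_j(x)f_j(y)$. From $\sum z_j\,df_j=0$ and its consequence $\sum z_jf_j=0$ we obtain $b(x,y+cx)=b(x,y)$ for all $c\in k$. Thus, for the action of $\mathrm{SL}_2$ on the pair $(x,y)$, the polynomial $b$ is zero or a highest weight vector of weight $t-4$. Hence $b=0$ if $t<4$.

If $t=4$ then $b$ is invariant, so $b(x,y)=b(y,-x)=b(y,x)$. A symmetric tensor in $R_2\ot V$ lies in $V\ot V$. Therefore $b=\sum a_{ij}f_i(x)f_j(y)$ with $(a_{ij})$ symmetric. The quadric $F=\frac12\sum a_{ij}T_iT_j$ lies in $P$ because $b(x,x)=0$, and $\nabla F=z$.
\end{proof}

\begin{Definition}
Let $\mu_V:S^2V\ot R_1\to V\ot R_3$ be the map $F\ot x\mapsto x\nabla F$. Explicitly,
\[
\mu_V(vw\ot x)=v\ot wx+w\ot vx .
\]
\end{Definition}

Surjectivity of $\mu_V$ is an open condition on $V$. It also passes to larger spaces.

\begin{Lemma}\label{enlarge}
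If $\mu_V$ is surjective, then $VR_1=R_3$ and $\mu_{V'}$ is surjective whenever $V\subset V'\subset R_2$.
\end{Lemma}
\begin{proof}
The image of $\mu_V$ lies in $V\ot VR_1$, which gives the first claim. The image of $\mu_{V'}$ contains $V\ot R_3$. Hence it contains $w\ot vx$ for all $w\in V'$, $v\in V$ and $x\in R_1$.
\end{proof}

\section{The extended Leibniz map}

\begin{Theorem}\label{criterion}
The following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\mu_V$ is surjective.
\item[{\rm (ii)}] $A_2=R_4$ and $\ff$ is polarizable.
\item[{\rm (iii)}] $A_2=R_4$ and $\fp_5=\fz_5$.
\end{enumerate}
When they hold, $\fz$ is generated by $\nabla P_2$, and $3m\geq n^2+3n-1$.
\end{Theorem}
\begin{proof}
Clearly (ii) implies (iii). Assume (iii). The composite of $\mu_V$ with $V\ot R_3\to\Omega_5$ sends $F\ot x$ to $x\,d(F(\ff))$, so it is onto by Lemma~\ref{low}(a). The image of $\mu_V$ also contains $R_1\nabla P_2=\fp_5=\fz_5$. This proves (i).

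Now assume (i). Comparing dimensions gives $n\binom{m+1}2\geq m\binom{n+2}3$, which is the stated inequality. It remains to show that $A_2=R_4$ and $\fz=R\,\nabla P_2$. Below, $\partial$ denotes a derivation of $R$ with constant coefficients, and $g'=\partial g$.

\smallskip
\emph{Step 1. For general $\ell\in R_1$, the linear forms $v'$, with $v\in V$ and $\partial$ subject to $\ell'=0$, span $R_1$.}

By Lemma~\ref{enlarge}, $V$ has no base points. So the Jacobian matrix of $\ff$ has generic rank $n$ and is nonzero at every point of $\mathbb P^{n-1}$. Let $Y\subsetneq\mathbb P^{n-1}$ be the closed set where it has rank one. If all the forms $v'$ in question vanish at a point $p$, then every $dv(p)$ is proportional to $\ell$. In that case $p\in Y$, and $p$ determines $\ell$ up to a scalar. Since $\dim Y<n-1$, this does not happen for general $\ell$.

\smallskip
\emph{Step 2. Let $K\subset\Omega_2$ be spanned by the forms $x\,dy-y\,dx$ with $x,y\in R_1$. Then $A_2=R_4$ and $VK=R_2K$.}

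For each $\partial$ define linear maps on $V\ot R_3$ by
\[
\sigma(v\ot c)=vc'-cv',\qquad
\tau(v\ot c)=v\,dc'-c'\,dv+v'\,dc-3c\,dv'.
\]
By (i), the tensors $v\ot vx$ span $V\ot R_3$. On them,
\[
\sigma(v\ot vx)=x'v^2,\qquad \tau(v\ot vx)=2v\,(v'\,dx-x\,dv').
\]
Hence $\sigma$ takes values in $A_2$ and $\tau$ takes values in $VK$. If $\ell'=0$, then
\[
\sigma(v\ot\ell^3)=-\ell^3v',\qquad
\tau(v\ot\ell^3)=d(\ell^3v')-4\ell^3\,dv'.
\]
The cubes of general linear forms span $R_3$, so Step 1 yields $A_2=R_4$ and $VK+dR_4=\Omega_4$. Contraction with the Euler field kills $R_2K$ and is injective on $dR_4$. Thus $R_2K\cap dR_4=0$, and $VK=R_2K$ follows.

\smallskip
\emph{Step 3. Put $L=(V\ot R)/R\,\nabla P_2$. The induced map $\lambda:L\to\Omega$ is injective.}

In degrees at most $4$ this is Lemma~\ref{low}(b). In degree $5$, the map $\mu_V$ induces a surjection $R_4\ot R_1=A_2\ot R_1\to L_5$. Its composite with $\lambda$ is the bijection of Lemma~\ref{low}(a). Hence $\lambda:L_5\to\Omega_5$ is bijective; let $s$ be its inverse.

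The module $\Omega_{\geq5}$ is a direct sum of copies of $(x_1,\ldots,x_n)^4$. It is therefore generated by $\Omega_5$, with defining relations $x\cdot(y\omega)=y\cdot(x\omega)$ for $x,y\in R_1$ and $\omega\in\Omega_4$. Set
\[
\kappa(x,y;\omega)=x\,s(y\omega)-y\,s(x\omega)\in L_6 .
\]
It suffices to show that $\kappa=0$. Indeed, $s$ then extends to an $R$-linear section $\Omega_{\geq5}\to L_{\geq5}$ of $\lambda$, and this section is onto because $L_5$ generates $L_{\geq5}$.

The map $\kappa$ has two properties. First, if $\omega=\lambda(u)$ with $u\in L_4$, then $s(y\omega)=yu$ and $s(x\omega)=xu$, so $\kappa(x,y;\omega)=0$. This applies to $\omega=v\,dq=d(vq)-q\,dv$ for $v\in V$ and $q\in R_2$, because $vq\in A_2$ by Step 2. Second, the definition gives
\[
\kappa(x,y;z\eta)+\kappa(y,z;x\eta)+\kappa(z,x;y\eta)=0
\qquad(x,y,z\in R_1,\ \eta\in\Omega_3).
\]

Fix $q\in R_2$ and consider
\[
\kappa_q:\textstyle\bigwedge^2R_1\ot R_2\to L_6,\qquad (x\wedge y)\ot p\mapsto\kappa(x,y;p\,dq).
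\]
By the second property, $\kappa_q$ kills the Koszul boundaries coming from $\bigwedge^3R_1\ot R_1$. The Koszul complex is exact, so $\kappa_q$ factors through the surjection $(x\wedge y)\ot p\mapsto p\,(x\,dy-y\,dx)$ onto $R_2K$. By the first property, $\kappa_q$ kills $\bigwedge^2R_1\ot V$, whose image is $VK=R_2K$. Hence $\kappa_q=0$.

Finally, the forms $p\,dq$ with $p,q\in R_2$ span $\Omega_4$, since $\ell^3dy=\ell^2d(\ell y)-\frac12\ell y\,d(\ell^2)$. Thus $\kappa=0$.
\end{proof}

\begin{Corollary}\label{depth}
If $\mu_V$ is surjective and $V\neq R_2$, then $\ff$ is polarizable and $A$ has depth $1$ and dimension $n$. In particular, $A$ is neither normal nor Cohen--Macaulay.
\end{Corollary}
\begin{proof}
From $A_2=R_4$ and $VR_1=R_3$ we get $A_e=R_{2e}$ for all $e\geq2$. So the Veronese ring $B=k[R_2]$ is a finite extension of $A$, and $B/A\simeq R_2/V$ is nonzero of finite length. As $B$ has depth $n\geq2$, it follows that $A$ has depth $1$. Hence $A$ fails Serre's condition $(S_2)$.
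\end{proof}

\section{Multilinear degenerations}

Let $E_1,\ldots,E_t$ be nonzero finite-dimensional vector spaces, and put $H=E_1\ot\cdots\ot E_t$. A \emph{weighting} $\rho$ assigns a rational number $\rho_{ab}\in[0,1]$ to each edge $ab$ of the complete graph on $\{1,\ldots,t\}$. A \emph{configuration} of weight $\rho$ is a family of subspaces
\[
V_{ab}\subset E_a\ot E_b,\qquad \dim V_{ab}=\rho_{ab}\dim E_a\dim E_b ,
\]
where it is understood that these numbers are integers. Put
\[
H_{ab}=V_{ab}\ot\textstyle\bigotimes_{c\neq a,b}E_c\subset H .
\]
For a matching $\pi$, that is, a set of disjoint edges, put $H_\pi=\bigcap_{ab\in\pi}H_{ab}$. Its dimension is $\dim H\cdot\prod_{ab\in\pi}\rho_{ab}$.

By a \emph{system} we mean finitely many equations $\sum_ic_{ji}u_i=0$, with $c_{ji}\in k$, in unknowns $u_i\in H_{\pi_i}$. The $H_{\pi_i}$ form vector bundles on the product of Grassmannians that parametrizes configurations. So the dimension of the solution space attains its minimum on a dense open set. This minimum, divided by $\dim H$, is the \emph{nullity} of the system.

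To \emph{split at the vertex $a$} is to write $\rho=\sum_i\theta_i\rho^{(i)}$ as a rational convex combination of weightings that agree with $\rho$ on all edges not containing $a$. The $i$th \emph{piece} has weighting $\rho^{(i)}$, and in it $E_a$ is replaced by a space $E_a^{(i)}$ of dimension $\theta_i\dim E_a$.

\begin{Lemma}\label{split}
Suppose that all the dimensions involved in a splitting are integers. Then the nullity $\nu$ of a system and its nullities $\nu_i$ on the pieces satisfy $\nu\leq\sum\theta_i\nu_i$.
\end{Lemma}
\begin{proof}
Write $E_a=\bigoplus E_a^{(i)}$ and take $V_{ab}=\bigoplus_iV_{ab}^{(i)}$ with $V_{ab}^{(i)}\subset E_a^{(i)}\ot E_b$. The system becomes the direct sum of the systems on the pieces. Such configurations form an irreducible variety, which maps onto the variety of configurations of each piece. So a general one attains the minimum on all the pieces at once.
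\end{proof}

The first application is the multilinear form of $\mu_V$. Note that source and target below both have dimension $\frac{20}3\dim H$.

\begin{Proposition}\label{five}
Let $t=5$, let $\dim E_a=6$ for all $a$, and let all weights equal $2/3$. For a general configuration, the map
\[
\bigoplus_{\{s,s'\}}H_s\cap H_{s'}\longrightarrow\bigoplus_sH_s,\qquad
(u_{s|s'})\mapsto\Big(\sum_{s'}u_{s|s'}\Big)_s
\]
is bijective. Here $s$ runs through the ten edges, and $\{s,s'\}$ runs through the fifteen unordered pairs of disjoint edges.
\end{Proposition}
\begin{proof}
We show that the system $\sum_{s'}u_{s|s'}=0$ has nullity zero. Split at $5$ into three equal pieces, in which $(\rho_{15},\rho_{25},\rho_{35},\rho_{45})$ equals
\[
(0,1,1,\tfrac23),\qquad(1,0,1,\tfrac23),\qquad(1,1,0,\tfrac23).
\]
After renumbering, we may assume that these weights are $(\frac23,1,1,0)$. Next split at $1$ into halves, with $(\rho_{12},\rho_{13})=(1,\frac13)$ and $(\frac13,1)$. By symmetry we need only treat the first half. The dimensions of $E_1,\ldots,E_5$ are now $3,6,6,6,2$, and
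\[
\rho_{45}=0,\qquad\rho_{13}=\tfrac13,\qquad
\rho_{14}=\rho_{24}=\rho_{34}=\rho_{15}=\rho_{23}=\tfrac23 .
\]

Take a solution. All the $u_{45|s}$ vanish. For $\{a,b,c\}=\{1,2,3\}$ put $w_a=u_{bc|a4}$ and $y_{ab}=u_{a4|b5}$. The equations at $bc$, $a4$ and $a5$ read
\[
u_{bc|a5}=-w_a,\qquad y_{ab}+y_{ac}=-w_a,\qquad y_{ba}+y_{ca}=w_a .
\]
Thus any two of the three vectors $y_{ab}+y_{ba}$ have sum zero, and so $y_{ba}=-y_{ab}$. The solution is therefore determined by $\alpha=y_{12}$, $\beta=y_{23}$ and $\gamma=y_{31}$. As $w_2=\alpha-\beta$ and $w_1=\gamma-\alpha$, these vectors satisfy
\begin{gather}
\alpha\in H_{14}\cap H_{24}\cap H_{15},\qquad\beta\in H_{24}\cap H_{34},\qquad\alpha-\beta\in H_{13},\label{one}\\
\gamma\in H_{15}\cap H_{14}\cap H_{34},\qquad\gamma-\alpha\in H_{23}.\label{two}
\end{gather}
It is enough to prove that, in general, (\ref{one}) forces $\alpha=\beta=0$, and that (\ref{two}) with $\alpha=0$ forces $\gamma=0$. Each claim says that a certain system has nullity zero: introduce one unknown for each membership. The two claims are open conditions, so we may use different splittings for them and disregard the edges that do not occur.

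We shall use the following remark.
\begin{itemize}
\item[$(*)$] If $\rho_{ab}=\rho_{ac}=\frac12$ with $b\neq c$, and $\dim E_a$ is even, then $H_{ab}\cap H_{ac}=0$ in general.
\end{itemize}
To see it, split at $a$ into halves with weights $(1,0)$ and $(0,1)$.

For (\ref{one}), split at $4$ into pieces of dimensions $2$ and $4$, with $(\rho_{14},\rho_{24},\rho_{34})=(1,0,1)$ and $(\frac12,1,\frac12)$. On the first piece $H_{24}=0$, so $\alpha=\beta=0$. On the second, split at $1$ into three lines, in which $(\rho_{13},\rho_{14},\rho_{15})$ equals
\[
(\tfrac12,1,0),\qquad(\tfrac12,0,1),\qquad(0,\tfrac12,1).
\]
In the first two cases $\alpha=0$ and $\beta\in H_{13}\cap H_{34}$. In the third, $\alpha=\beta\in H_{14}\cap H_{34}$. Both intersections vanish by $(*)$.

For (\ref{two}) we need $H_{15}\cap H_{14}\cap H_{34}\cap H_{23}=0$. Split at $1$ in the proportions $\frac13,\frac23$, with $(\rho_{15},\rho_{14})=(0,1)$ and $(1,\frac12)$. Split at $3$ in the same way for $(\rho_{23},\rho_{34})$. On three of the four resulting pieces one of the subspaces is zero. On the fourth, $\rho_{14}=\rho_{34}=\frac12$ and $(*)$ applies.
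\end{proof}

We turn to the multilinear form of $S^eV\to R_{2e}$. Let $t=2e$, and consider the \emph{matching system} $\sum_\pi u_\pi=0$, where $\pi$ runs through the perfect matchings. When all weights equal $\rho$, the unknowns range over a space of dimension $h_e(\rho)\dim H$, where
\[
h_e(\rho)=(2e-1)!!\,\rho^e,\qquad(2e-1)!!=1\cdot3\cdots(2e-1).
\]
We write $x_+=\max(x,0)$.

\begin{Proposition}\label{match}
Let all weights equal $\rho$, and let all the $E_a$ have the same sufficiently divisible dimension.
\begin{enumerate}
\item[{\rm (a)}] If $e=2$ and $\rho=3/5$, then $\sum_\pi H_\pi=H$ for a general configuration.
\item[{\rm (b)}] If $e\geq2$ and $\rho\leq2/(2e-1)$, then the matching system has nullity at most $\frac32\rho\,(e\rho-1)_+$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Any finite scheme of splittings can be continued, one edge at a time, until all weights are $0$ or $1$. Reading the coefficients $\theta_i$ as probabilities, we obtain a random graph $G$, formed by the edges of weight $1$. Let $M$ be its number of perfect matchings. On a final piece each $H_\pi$ is zero or the whole space, so the nullity there is $(M-1)_+$. By Lemma~\ref{split}, the original nullity is at most the mean value $\mathbb E\,(M-1)_+$. Moreover $\mathbb E\,M=h_e(\rho)$, because a matching has only one edge at each vertex.

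(a) By these remarks it suffices to arrange that $M\geq1$ always. Split at $1$ into three equal pieces, whose weights at $1$ are the permutations of $(1,\frac25,\frac25)$. Say $\rho_{12}=1$. Split at $3$ according to
\[
(\rho_{13},\rho_{23},\rho_{34})=(\tfrac25,\tfrac35,\tfrac35)=\tfrac35\,(0,\tfrac13,1)+\tfrac25\,(1,1,0).
\]
The first piece contains the matching $\{12,34\}$. The second contains $13$ and $23$, and has $\rho_{14}+\rho_{24}=1$. Splitting it at $4$, we can make one of $14$ and $24$ an edge of $G$, which completes a perfect matching.

(b) Put $q=2e-1$. We first show that the constant weighting $2/q$ on $\{1,\ldots,q\}$ can be split into spanning trees (compare \cite{Aldous}).

Choose a vertex $v_1$. At stage $j$, the weights among the chosen vertices $v_1,\ldots,v_j$ are $0$ or $1$ and form a tree. Every unchosen vertex has weight $1/q$ to each of $v_1,\ldots,v_{j-1}$, and weight $2/q$ to $v_j$ and to the other unchosen vertices.

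Split at $v_j$ into $q-j$ equal pieces. In each of them, one unchosen vertex, to be called $v_{j+1}$, gets weight $(q-j+1)/q$ to $v_j$, and the other unchosen vertices get weight $1/q$ to $v_j$. The average is $2/q$, as required. The weights from $v_{j+1}$ to $v_1,\ldots,v_j$ now add up to $1$. Splitting at $v_{j+1}$, we join it to exactly one of these vertices and reach stage $j+1$.

The outcome is a random tree $T$. In the last step the leaf $v_q$ is joined to $v_{q-1}$ with probability $2/q$, and to each other vertex with probability $1/q$.

Now run the same scheme with all these weights multiplied by $\vartheta=\rho q/2\leq1$, leaving the weights at the vertex $2e$ equal to $\rho$. Then split the edges of $T$ one at a time. This gives a spanning subforest $T_0\subset T$ which, given $T$, equals $T$ with probability $\vartheta^{q-1}\leq\vartheta$.

Let $X$ be the set of vertices $a$ such that $T_0-a$ has a perfect matching. A forest has at most one perfect matching, so $M$ will be the number of neighbors of the vertex $2e$ in $X$. Split at $2e$ so that this number is always $\lfloor\rho|X|\rfloor$ or $\lceil\rho|X|\rceil$. Given $T_0$, the mean of $(M-1)_+$ is then $(\rho|X|-1)_+$.

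Color $T$ properly with two colors. If $X\neq\emptyset$, the color classes have $e$ and $e-1$ elements, and $X$ lies in the larger one. Since $\rho(e-1)<1$, only the case $|X|=e$ contributes. It remains to show that this case has probability at most $\frac32\rho$.

Suppose that $|X|=e$. Then $T_0$ has exactly one component of odd order, and this component contains $X$. Any other component would have vertices of both colors, so $T_0=T$. No leaf of $T$ is in the smaller class, because deleting its neighbor, which lies in $X$, would isolate it. In particular $v_q\in X$.

The tree $T-v_q$ has $e-1$ vertices of each color and only $2e-3$ edges, so it has leaves of both colors. Hence $v_q$ must be joined to a leaf of $T-v_q$ that is the only leaf of its color. Given $T-v_q$, there are at most two such leaves. The probability in question is thus at most $\vartheta\cdot3/q=\frac32\rho$.
\end{proof}

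\section{General quadrics}

\begin{Theorem}\label{general}
Let $\ff$ consist of $m\leq\binom{n+1}2$ general quadrics in $n$ variables.
\begin{enumerate}
\item[{\rm (a)}] If $m\geq(n+26)^2/3$, then $\ff$ is polarizable and $\fz$ is generated by $\nabla P_2$. If moreover $m<\binom{n+1}2$, then $A$ has depth $1$.
\item[{\rm (b)}] For every $\varepsilon>0$ there is an $n_0$ such that $\ff$ is not polarizable whenever
\[
n\geq n_0\qquad\text{and}\qquad\varepsilon n^2\leq m<\frac{n^2+3n-1}3 .
\]
\end{enumerate}
\end{Theorem}

We begin by transferring the results of the previous section to the polynomial ring.

\begin{Lemma}\label{transfer}
Let $V\subset R_2$ be general of dimension $m$.
\begin{enumerate}
\item[{\rm (a)}] If $m\geq(n+26)^2/3$, then $\mu_V$ is surjective.
\item[{\rm (b)}] There is an absolute constant $C$ such that $A_2=R_4$ if $m\geq\frac3{10}n^2+Cn$.
\end{enumerate}
\end{Lemma}
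\begin{proof}
Take $r=\lceil n/N\rceil+4$ spaces $E_1,\ldots,E_r$ of dimension $N$, together with general linear maps $E_a\to R_1$. The images $\bar E_a$ of any $r-4$ of them span $R_1$. Take general subspaces $V_{ab}\subset E_a\ot E_b$ of a common weight $\rho>0$. Let $\bar V_{ab}\subset R_2$ be their images, and put $V_0=\sum_{a<b}\bar V_{ab}$. Then $0<\dim V_0\leq\rho N^2\binom r2$.

(a) Let $N=6$ and $\rho=2/3$. Apply Proposition~\ref{five} to each set of five indices. It shows that the image of $\mu_{V_0}$ contains $\bar V_{ab}\ot\bar E_{c}\bar E_{c'}\bar E_{c''}$ whenever $a,b,c,c',c''$ are distinct. For fixed $a$ and $b$, the products $\bar E_{c}\bar E_{c'}\bar E_{c''}$ span $R_3$. Indeed, expand one linear factor at a time; at each step at most four indices are forbidden. Hence $\mu_{V_0}$ is surjective. Since $6r\leq n+29$, we have
\[
\dim V_0\leq12r(r-1)\leq\tfrac13(n+29)(n+23)<\tfrac13(n+26)^2 .
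\]
Lemma~\ref{enlarge} and openness finish the proof.

(b) Let $\rho=3/5$, and let $N$ be as in Proposition~\ref{match}(a). Then $V_0^2$ contains the product of any four of the $\bar E_a$ with distinct indices. As before, these products span $R_4$. Finally, $\dim V_0\leq\frac3{10}(n+5N)^2$.
\end{proof}

\begin{Lemma}\label{relations}
Fix $e\geq2$ and put $\rho_e=2/(2e-1)$. Consider a sequence of spaces $V\subset R_2$ with $n\to\infty$ and $2m/n^2\to\rho>0$. Assume that each of them has the largest $\dim A_e$ possible for its $n$ and $m$. Then $p_e=\limsup\,(2e)!\,n^{-2e}\dim P_e$ satisfies
\[
p_e\leq
\begin{cases}
\frac32\rho\,(e\rho-1)_+&\text{if }\rho\leq\rho_e,\\[3pt]
3/(2e-1)^2+h_e(\rho)-h_e(\rho_e)&\text{if }\rho\geq\rho_e .
\end{cases}
\]
\end{Lemma}
\begin{proof}
Let $\rho'$ be rational with $0<\rho'<\min(\rho,\rho_e)$, and put $\nu=\frac32\rho'(e\rho'-1)_+$. Let $N$ be a dimension for which Proposition~\ref{match}(b) holds at weight $\rho'$. Choose $r=\lfloor n/N\rfloor$ independent subspaces $E_a\subset R_1$ of dimension $N$, and general subspaces $V_{ab}\subset E_aE_b$ of weight $\rho'$.

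For large $n$, the space $V_0=\bigoplus V_{ab}$ has dimension at most $m$, so $\dim A_e\geq\dim V_0^e$. Counting only the multilinear components of $V_0^e$, we get
\[
\dim A_e\geq\binom r{2e}N^{2e}\,(h_e(\rho')-\nu).
\]
On the other hand, $\dim S^eV\sim h_e(\rho)\,n^{2e}/(2e)!$. Hence $p_e\leq\nu+h_e(\rho)-h_e(\rho')$. Now let $\rho'$ tend to $\min(\rho,\rho_e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Part (a) follows from Lemma~\ref{transfer}(a), Theorem~\ref{criterion} and Corollary~\ref{depth}.

For (b), we may assume that $\varepsilon<1$. The spaces $V$ for which $\dim A_j$ is maximal for all $j\leq1+1/\varepsilon$ form a dense open set. If the assertion fails, there is a sequence of polarizable spaces of this kind such that
\[
n\to\infty,\qquad 3m<n^2+3n-1,\qquad 2m/n^2\to\rho\geq2\varepsilon .
\]
If $\rho>3/5$, then eventually $A_2=R_4$ by Lemma~\ref{transfer}(b). This contradicts the inequality in Theorem~\ref{criterion}. So $\rho\leq3/5$.

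Choose $e\geq2$ with $1/e<\rho\leq1/(e-1)$, and put $y=e\rho-1>0$. We have $P_1=0$, and Lemma~\ref{relations} gives $p_j=0$ for $2\leq j<e$. Since $\fp_t=\sum_jR_{t-2j}\nabla P_j$, it follows that
\[
\dim\fp_{t}\leq(p_e+o(1))\,\frac{n^{t}}{(2e)!}\qquad\text{for }t=2e,\ 2e+1 .
\]
On the other hand,
\[
\dim\fz_t\geq m\dim R_{t-2}-n\dim R_{t-1}=\Big(\tbinom t2\rho-t+o(1)\Big)\frac{n^t}{t!}.
\]
The equality $\fp=\fz$ in degrees $2e+1$ and $2e$ therefore gives
\begin{equation}\label{lower}
p_e\geq\max\{\,y,\ (2e-1)y-1\,\}.
\end{equation}
We check that this is incompatible with Lemma~\ref{relations}.

If $\rho\leq\rho_e$, that lemma gives $p_e\leq\frac32\rho y\leq\frac9{10}y$, a contradiction. This settles $e=2$, so from now on $e\geq3$ and $\rho>\rho_e$.

Let $e=3$, so that $\frac25<\rho\leq\frac12$. The upper bound for $p_3$ is the convex function $15\rho^3-\frac{21}{25}$. The lower bound is $\max\{3\rho-1,\,15\rho-6\}$, which is affine on each side of $\rho=\frac5{12}$. At $\rho=\frac25,\frac5{12},\frac12$ the former takes the values $0.12,\ 0.2450\ldots,\ 1.035$, and the latter takes the values $0.2,\ 0.25,\ 1.5$. So the upper bound is smaller on the whole interval, a contradiction.

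Let $e\geq4$, and put $y_0=e\rho_e-1=1/(2e-1)$. For $\rho\leq1/(e-1)$, the derivative of $h_e$ with respect to $y$ is
\[
(2e-1)!!\,\rho^{e-1}\leq c_e:=\frac{(2e-1)!!}{(e-1)^{e-1}} .
\]
Here $c_4=105/27<4$, and
\[
\frac{c_{e+1}}{c_e}=\Big(2+\frac1e\Big)\Big(1-\frac1e\Big)^{e-1}\leq\frac94\cdot\frac{27}{64}<1 .
\]
Thus $p_e\leq3y_0^2+4(y-y_0)$. Averaging the two terms in (\ref{lower}) gives $p_e\geq\frac12y_0+e(y-y_0)$. Since $y>y_0$ and $y_0\leq\frac17$, these two inequalities are incompatible.
\end{proof}

\section{Illustrative examples}

Theorem~\ref{general}(a) already answers questions (i) and (ii) of the Introduction, but only in many variables. Four variables are enough.

\begin{Example}\label{harmonic}
Let $n\geq4$, and let $V$ be the kernel of a linear form $w$ on $R_2$ such that the pairing $w(xy)$ on $R_1$ is nondegenerate. For instance, $V$ may be the space of harmonic quadrics, spanned by the $x_ix_j$ and the $x_i^2-x_j^2$ with $i\neq j$. We claim that $\mu_V$ is surjective. By Corollary~\ref{depth}, $V$ is then polarizable, while $A$ is neither normal nor Cohen--Macaulay.

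Let $\phi$ be a linear form on $V\ot R_3$ that kills the image of $\mu_V$, and extend it to $R_2\ot R_3$. The expression
\[
\Phi(p,q;z)=\phi(p\ot qz)+\phi(q\ot pz)\qquad(p,q\in R_2,\ z\in R_1)
\]
is symmetric in $p,q$ and vanishes when both lie in $V$. So it equals $w(p)\psi(q;z)+w(q)\psi(p;z)$ for some bilinear $\psi$.

For $a\in R_1$ define a $1$-form and a $2$-form on $R_1$ by
\[
w_a(x)=w(ax),\qquad\theta_a(y,z)=\psi(ay;z)-\psi(az;y).
\]
By the definition of $\Phi$, the antisymmetrization of $\Phi(ax,by;z)$ in $x,y,z$ is zero. This says that $w_a\wedge\theta_b=w_b\wedge\theta_a$. Hence $w_a\wedge w_b\wedge\theta_b=0$ for all $a$ and $b$. The $w_a$ exhaust the $1$-forms and $n\geq4$, so $w_b\wedge\theta_b=0$. Polarizing gives $w_a\wedge\theta_b=-w_b\wedge\theta_a$. Therefore $w_a\wedge\theta_b=0$ for all $a$, and so $\theta_b=0$.

It follows that $\psi(q;z)=\xi(qz)$ for a linear form $\xi$ on $R_3$. Subtracting $w\ot\xi$ from $\phi$ does not change it on $V\ot R_3$, so we may assume that $\Phi=0$. Given linear forms $\ell_1,\ldots,\ell_5$, let $\phi_{ij}$ be the value of $\phi$ on $\ell_i\ell_j$ tensored with the product of the other three. Then
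\[
\phi_{12}=-\phi_{34}=\phi_{15}=-\phi_{23}=\phi_{45}=-\phi_{12}.
\]
Thus $\phi=0$, which proves the claim.
\end{Example}

This example teaches us two more things.

(1) The map $V\ot R\to\Omega$ is here the transposed symbol of the conformal Killing operator. In that language the degrees of the generators of $\fz$ are classical: the compatibility conditions have order two for $n\geq4$ and order three for $n=3$ (see \cite{GG}). This accounts for the contrast with \cite[Example 5.2]{BGS2}.

(2) Polarizability does not imply that the original Leibniz map is injective. For $n=4$ we have $m=9$ and $\dim P_3=165-84=81$. So $(V\ot A_2)/\nabla P_3$, which is a graded component of $\Omega_{A/k}$, has dimension at least $315-81=234$. It maps to $\Omega_6$, which has dimension $224$.

\medskip

Question (iii) has a negative answer even for normal complete intersections. The next example comes from a bow tie in the sense of \cite{BGS1}, with a loop added at its center.

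\begin{Example}
In $k[x_0,\ldots,x_4]$ take
\[
\ff=\{x_0^2,\ x_0x_1,\ x_0x_2,\ x_0x_3,\ x_0x_4,\ x_1x_2,\ x_3x_4\},
\]
with presentation variables $T_0,\ldots,T_6$. Then
\[
P=(T_1T_2-T_0T_5,\ T_3T_4-T_0T_6).
\]
Indeed, $T_0$ is regular modulo these two quadrics, and after inverting it one gets a domain of dimension $5=\dim A$. In a lexicographic order with $T_1,\ldots,T_4$ largest, the leading terms $T_1T_2$ and $T_3T_4$ are coprime, so the two quadrics form a Gr\"obner basis. By the Jacobian criterion the singular locus has dimension $2$, so $A$ is normal.

In every element of $\fp$ the coefficient of $dT_5$ is divisible by $x_0^2$. However,
\[
x_3x_4\,(x_0\,dT_5-x_2\,dT_1-x_1\,dT_2)-x_1x_2\,(x_0\,dT_6-x_4\,dT_3-x_3\,dT_4)
\]
lies in $\fz$, since both summands map to $-2x_1x_2x_3x_4\,dx_0$ before the subtraction. Hence $\ff$ is not polarizable.
\end{Example}

For $n=4$, Example~\ref{harmonic} attains the bound $3m\geq n^2+3n-1$ of Theorem~\ref{criterion}. Nevertheless, this bound cannot be the exact threshold for every $n$.

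\begin{Example}
Let $n=5$ and $m=13$, so that $3m=n^2+3n-1$. A general pencil of quadrics can be diagonalized. So, in suitable coordinates, a general $V$ is spanned by the $x_ix_j$ with $i\neq j$ and by a general $3$-dimensional subspace $U\subset\langle x_1^2,\ldots,x_5^2\rangle$.

The space $A_2$ contains all quartic monomials whose exponents are at most $2$. The products $Ux_ix_j$ then supply the monomials $x_i^3x_j$. The space $U^2$ supplies the $x_i^4$, because five general points of the plane impose independent conditions on conics. Thus $A_2=R_4$.

The source and target of $\mu_V$ both have dimension $455$. But the fifteen tensors $(x_ax_b)(x_cx_d)\ot x_l$ with distinct indices are mapped into a space of dimension ten. So $\mu_V$ is not surjective, and $V$ is not polarizable by Theorem~\ref{criterion}.
\end{Example}

We end with the two questions that separate Theorem~\ref{general} from a complete classification.

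\begin{Question}
For large $n$, is $\mu_V$ surjective for general $V$ as soon as $3m\geq n^2+3n-1$?
\end{Question}

This is a maximal rank problem of Fr\"oberg type. For comparison, Fr\"oberg's conjecture in the second nontrivial degree is proved in \cite{BDL} for forms of degree at least $3$, a result that does not cover quadrics.

\begin{Question}
Do $m$ general quadrics fail to be polarizable in the whole range $n<m<(n^2+3n-1)/3$?
\end{Question}

The proof of Theorem~\ref{general}(b) uses the degrees $2e$ and $2e+1$, with $e$ close to $n^2/2m$. To remove $\varepsilon$ by this method one would need a version of Lemma~\ref{relations} that is uniform in $e$.

\end{document}
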